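\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{mydef}{Definition}[section]
\newtheorem{mylemma}[mydef]{Lemma}
\newtheorem{mytheorem}[mydef]{Theorem}
\newtheorem{myprop}[mydef]{Proposition}
\theoremstyle{definition}
\newtheorem{myremark}[mydef]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\Germ}{\mathrm{Germ}}
\newcommand{\LBis}{\mathrm{Bis}_{\mathrm{loc}}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}

\title{Lie Pseudogroups via Cauchy Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

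\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems in Crainic and Yudilevich's account
of Cartan's structure theory: the reduction theorem for pseudogroups in normal
form, and the Second Fundamental Theorem. First, we identify Cartan's systatic
system with the Cauchy characteristics of the equations that define the
symmetries of a realization, and deduce a criterion for isomorphic prolongation.
Second, we apply the criterion to a jet groupoid and obtain the Second Fundamental
Theorem. Third, we apply it to the quotient by the systatic action and obtain the
reduction theorem, with one of its three hypotheses removed.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Cartan's structure theory \cite{Cartan1904,Cartan1937} moves a Lie pseudogroup in
two opposite directions. It first enlarges the space on which the pseudogroup
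acts, until the pseudogroup consists of the symmetries of some functions and
$1$-forms subject to structure equations. This is the \textit{normal form}. It
then shrinks the space by removing variables singled out by the \textit{systatic
system}. Crainic and Yudilevich \cite{CY} gave both steps a global form. They
reproved the first, which is Cartan's Second Fundamental Theorem
\cite[Theorem 2.1]{CY}, and turned the second into a new reduction theorem
\cite[Theorem 3.17]{CY}.

We show that both theorems follow from a single computation, that of the Cauchy
characteristics of one distribution. The paper contains:
\begin{itemize}
\item A descent criterion, which recognizes the symmetries of a realization as an
isomorphic prolongation (Proposition \ref{prop:descent}).
\item A proof of the Second Fundamental Theorem, global and without any
transitivity assumption (Theorem \ref{thm:second}).
\item A proof of the reduction theorem under weaker hypotheses
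(Theorem \ref{thm:reduction}).
\end{itemize}
We use the definitions of \cite{CY}, which we recall, and none of its results.

\subsubsection*{The Systatic System as a Characteristic System}

A realization consists of a submersion $I:P\to N$ and a vector bundle valued
$1$-form $\Omega$ on $P$ satisfying
$d\Omega+\frac12[\Omega,\Omega]=\Pi\wedge\Omega$. A local diffeomorphism is a
symmetry when its graph lies in $P\times_NP$ and is tangent to
\[
K=\{\,(X,Y)\;|\;\Omega(X)=\Omega(Y)\,\}.
\]
Subtracting two copies of the structure equation gives the curvature of $K$. From
it one reads off that the Cauchy characteristics of $K$ are the diagonal systatic
vectors, and that they are tangent to the graph of every symmetry.

Now suppose that $K$ is the preimage of a distribution on a Lie groupoid $\cH$
under a division map $D:P\times_NP\to\cH$. The fibers of $D$ are then
characteristic, so the graphs of symmetries descend to bisections of $\cH$. For
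the Second Fundamental Theorem we take $\cH=J^k\Gamma$ and $D(p,q)=p^{-1}q$. For
reduction we take the quotient of $P\times_NP$ by all of its characteristics.

\subsubsection*{Comparison with the Original Proofs}

In \cite{CY}, the reduction theorem is prepared in several stages. The systatic
algebroid is built as a non-abelian extension, and its Jacobi identity and its
action are checked using the axioms of a Cartan algebroid. The reduced form comes
from a theory of basic forms, which relies on the correspondence between
multiplicative forms and Spencer operators \cite{CSS}. Symmetries descend by an
argument with paths. Here the algebroid and its action are inherited from the
bracket of vector fields, the form descends because flows preserve it, and
symmetries descend by Proposition \ref{prop:descent}. The axioms of a Cartan
algebroid are never used. The flow argument also shows that the third hypothesis
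of \cite[Theorem 3.17]{CY}, the integrability of a certain representation, is
automatic.

The Second Fundamental Theorem is derived in \cite{CY} from results on abstract
Lie-Pfaffian groupoids, by means of Spencer operators, Cartan-Ehresmann connections
and a verification of the structure equation in six cases. We bypass those
results and do not reprove them. We define the bracket so that the structure
equation holds along the units, and the pseudogroup carries it to all other points.

\subsubsection*{Relation to the Existing Literature}

The passage to $J^k\Gamma$, its invariant forms, and the principle that invariance
makes the structure functions depend on the invariants alone are due to Cartan.
Our description of $\Omega$ is that of the canonical form on higher order frames
\cite{Kobayashi}, and the homogeneity argument is familiar from the transitive
theory \cite{GS,SS}. Other treatments of the structure equations are
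\cite{Kamran,Stormark} and, on infinite jets, \cite{OP,OPV}.

Studying symmetries through a Pfaffian system on a product is also Cartan's
method; see for instance \cite{Rodrigues}. Cauchy characteristics are classical
\cite[Chapter II]{BCGGG}, and Chrastina \cite{Chrastina} used them to construct
composition series of infinitely prolonged pseudogroups. The systatic algebroid,
the form $\theta$ on $P\times_NP$, the reduced groupoid and the use of the map
$p\mapsto\phi(p)^{-1}p$ are taken from \cite{CY}. Lemma \ref{lem:division} is a
form of the multiplicativity of the Cartan form \cite{Salazar,CSS}. What we call a
model is a version, in terms of distributions, of the principal Pfaffian bundles
of \cite{Cattafi,AC}. Our contribution is the derivation of both theorems from
Lemma \ref{lem:char}, which we have not found in the literature. We have not seen
the monograph announced in \cite{AC}.

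\subsubsection*{Structure of the Paper and Prerequisites}

Section \ref{sec:char} contains the common argument. Sections \ref{sec:second} and
\ref{sec:reduction} prove the two theorems and can be read in either order. The
reader should know the basic language of jets and Lie groupoids. The two standard
constructions that we use are stated in the Appendix. Everything is smooth, and
$s,t$ denote source and target maps.

\section{Realizations and Their Cauchy Characteristics}
\label{sec:char}

\subsection{Realizations and Structure Equations}

\begin{mydef}
An \textbf{almost Cartan algebroid} $(\cC,\sigma)$ over $N$ consists of:
\begin{enumerate}
\item a vector bundle $\cC\to N$, a surjective bundle map $\rho:\cC\to TN$ and a
skew-symmetric bilinear bracket on $\Gamma(\cC)$, with
$[\alpha,f\beta]=f[\alpha,\beta]+\rho(\alpha)(f)\beta$ and
$\rho[\alpha,\beta]=[\rho\alpha,\rho\beta]$;
\item a vector subbundle $\sigma\subset\Hom(\cC,E)$, where $E:=\Ker\rho$.
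\end{enumerate}
\end{mydef}

A Cartan algebroid is an almost Cartan algebroid that satisfies three more axioms,
so everything below applies to it.

Let $I:P\to N$ be a surjective submersion, and let $\Omega\in\Omega^1(P;I^*\cC)$ be
pointwise surjective and \textbf{anchored}, meaning $\rho\circ\Omega=dI$. We omit
$I^*$ in front of sections. A \textbf{lift} of $\alpha\in\Gamma(\cC)$ is a vector
field $X$ on $P$ with $\Omega(X)=\alpha$. It is $I$-related to $\rho\alpha$, and
every tangent vector of $P$ is a value of some lift. Given a connection $\nabla$ on
$\cC$, the Maurer-Cartan form $\MC=d\Omega+\frac12[\Omega,\Omega]$ is defined by
\[
\MC(X,Y):=d_\nabla\Omega(X,Y)+c(\Omega X,\Omega Y),\qquad
c(\alpha,\beta):=[\alpha,\beta]-\nabla_{\rho\alpha}\beta+\nabla_{\rho\beta}\alpha .
\]
For lifts $X,Y$ of $\alpha,\beta$ the terms containing $\nabla$ cancel, leaving
\begin{equation}\label{eq:mc}
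\MC(X,Y)=[\alpha,\beta]-\Omega[X,Y].
\end{equation}
The \textbf{symmetries} of $(P,\Omega)$ are the locally defined diffeomorphisms
$\phi$ of $P$ with $I\circ\phi=I$ and $\phi^*\Omega=\Omega$. They form a
pseudogroup $\Gamma(P,\Omega)$, and by \eqref{eq:mc} they preserve $\MC$.

\begin{mydef}
The pair $(P,\Omega)$ is a \textbf{realization} of $(\cC,\sigma)$ if there is a
form $\Pi\in\Omega^1(P;I^*\sigma)$ such that $\MC=\Pi\wedge\Omega$ and
$(\Omega,\Pi):TP\to I^*(\cC\oplus\sigma)$ is an isomorphism. If moreover the orbits
of $\Gamma(P,\Omega)$ are the fibers of $I$, then $\Gamma(P,\Omega)$ is in
\textbf{normal form}.
\end{mydef}

Here $(\Pi\wedge\Omega)(X,Y)=\Pi(X)\Omega(Y)-\Pi(Y)\Omega(X)$. The structure
equation $\MC=\Pi\wedge\Omega$ therefore says that, for lifts $X,Y$ of
$\alpha,\beta$,
\begin{equation}\label{eq:structure}
\Omega[X,Y]=[\alpha,\beta]-\Pi(X)\beta+\Pi(Y)\alpha .
\end{equation}

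\subsection{The Systatic Space and the Characteristics}

\begin{mydef}
The \textbf{systatic space} of $(\cC,\sigma)$ is $\cS:=\cS^0\oplus\sigma$, where
\[
\cS^0_x:=\{\,u\in\cC_x\;|\;Tu=0\text{ for all }T\in\sigma_x\,\}.
\]
Given a realization, $a=(u,S)\in\cS_x$ and $p\in I^{-1}(x)$, we let
$X_a(p)\in T_pP$ be the vector with $\Omega(X_a)=u$ and $\Pi(X_a)=S$.
\end{mydef}

If $\Omega(X)\in\cS^0$, then $i_X\MC=\Pi(X)\circ\Omega$. Hence $X_a$ does not depend
on the choice of $\Pi$. No assumption on the rank of $\cS^0$ is made before
Section \ref{sec:reduction}.

On $\cG:=P\times_NP$, with $t(p,q)=p$ and $s(p,q)=q$, put
\[
\theta:=s^*\Omega-t^*\Omega,\qquad K:=\Ker\theta .
\]
Since $\Omega$ is anchored and pointwise surjective, $\theta$ maps $T\cG$ onto
$I^*E$. A locally defined diffeomorphism $\phi$ of $P$ is a symmetry if and only if
its graph $\{(\phi(q),q)\}$ lies in $\cG$ and is tangent to $K$. The
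\textbf{curvature} of $K$ is the tensor $\kappa(Z,Z'):=\theta[Z,Z']$, for
$Z,Z'\in\Gamma(K)$. The \textbf{Cauchy characteristics} of $K$ are the vectors in
\[
\Ch(K):=\{\,Z\in K\;|\;\kappa(Z,\cdot)=0\,\}.
\]

\begin{mylemma}\label{lem:char}
Let $(P,\Omega)$ be a realization.
\begin{enumerate}
\item $\Ch(K)_{(p,q)}=\{\,(X_a(p),X_a(q))\;|\;a\in\cS_{I(p)}\,\}$.
\item At every point of the graph of a symmetry, $\Ch(K)$ is tangent to the graph.
\end{enumerate}
\end{mylemma}

\begin{proof}
For $Z=(X,Y)\in K$ write $\Omega(Z):=\Omega(X)=\Omega(Y)$ and
$\Delta(Z):=\Pi(Y)-\Pi(X)$. Pairs of lifts of a common section span $K$. Applying
\eqref{eq:structure} to both components of two such pairs and subtracting, we get
\begin{equation}\label{eq:curvature}
\kappa(Z,Z')=\Delta(Z')\,\Omega(Z)-\Delta(Z)\,\Omega(Z').
\end{equation}
As $Z'$ varies, $(\Omega(Z'),\Delta(Z'))$ takes every value in $\cC\oplus\sigma$. So
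$Z$ is characteristic if and only if $\Omega(Z)\in\cS^0$ and $\Delta(Z)=0$. This
is item 1.

Let $L$ be the tangent space to the graph of a symmetry $\phi$ at some point, and
let $(X,Y)$ be characteristic at that point. The graph is an integral manifold of
$K$, so $\kappa(L,L)=0$. Hence $W:=(X,Y)-(d\phi(Y),Y)$ satisfies $\kappa(W,L)=0$.
The second component of $W$ is zero, so $\Omega(W)=0$. Since $\Omega$ maps $L$ onto
the fiber of $\cC$, \eqref{eq:curvature} gives $\Delta(W)=0$. Thus both $\Omega$
and $\Pi$ kill $X-d\phi(Y)$, and $(X,Y)\in L$.
\end{proof}

\subsection{Descent of Symmetries}

A \textbf{generalized pseudogroup} $\Gamma$ on a Lie groupoid
$\cH\rightrightarrows B$ is a set of local bisections that contains the unit and is
closed under products, inverses, restriction and gluing. Pseudogroups on $B$ are
the case $\cH=B\times B$. The germs of elements of $\Gamma$ form an \'etale
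groupoid $\Germ(\Gamma)$. A pseudogroup $\widetilde\Gamma$ on $P$ is an
\textbf{isomorphic prolongation} of $\Gamma$ along a surjective submersion
$\mu:P\to B$ if $\Germ(\widetilde\Gamma)\cong\Germ(\Gamma)\ltimes P$ for some action
of $\Germ(\Gamma)$ on $\mu$. Two pseudogroups are \textbf{Cartan equivalent} if
they have an isomorphic prolongation in common.

\begin{mydef}
A \textbf{model} of $(P,\Omega)$ is a Lie groupoid $\cH\rightrightarrows B$ acting on
a surjective submersion $\mu:P\to B$, together with a vector subbundle
$K_\cH\subset T\cH$, such that:
\begin{enumerate}
\item $(h,q)\mapsto(h\cdot q,q)$ is a diffeomorphism from $\cH\times_BP$ onto $\cG$;
\item $K=(dD)^{-1}(K_\cH)$, where the \textbf{division map} $D:\cG\to\cH$ is defined
by $D(p,q)\cdot q=p$.
\end{enumerate}
A local bisection of $\cH$ is \textbf{holonomic} if it is tangent to $K_\cH$.
\end{mydef}

By item 1, $D$ is a surjective submersion, and $ds$ maps $\Ker dD$ isomorphically
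onto $\Ker d\mu$. A local bisection $b$ of $\cH$ acts on $P$ by
$\phi_b(q):=b(\mu(q))\cdot q$, and
\begin{equation}\label{eq:recover}
D(\phi_b(q),q)=b(\mu(q)).
\end{equation}
By item 2, it follows that
\begin{equation}\label{eq:holonomic}
\phi_b\in\Gamma(P,\Omega)\quad\Longleftrightarrow\quad b\text{ is holonomic}.
\end{equation}
Since $b\mapsto\phi_b$ respects products and inverses, the holonomic bisections form
a generalized pseudogroup $\LBis(\cH,K_\cH)$. The definition of a model and these
remarks involve neither a bracket nor a structure equation.

\begin{myprop}[descent]\label{prop:descent}
If $(\cH,K_\cH)$ is a model of a realization $(P,\Omega)$, then $\Gamma(P,\Omega)$ is
an isomorphic prolongation of $\LBis(\cH,K_\cH)$ along $\mu$.
\end{myprop}

\begin{proof}
Locally, $K$ is spanned by $D$-projectable vector fields. The bracket of such a
field with a section of $\Ker dD$ lies in $\Ker dD\subset K$. Therefore
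$\Ker dD\subset\Ch(K)$.

Let $\phi$ be a symmetry and put $F(q):=D(\phi(q),q)$. Any $Y\in\Ker d\mu$ at $q$ is
the second component of a vector in $\Ker dD$ at $(\phi(q),q)$. By Lemma
\ref{lem:char} that vector is tangent to the graph, so it equals $(d\phi(Y),Y)$.
Hence $dF(Y)=0$. Near any given point we can thus write $F=b\circ\mu$, where $b$ is
a local section of $s:\cH\to B$. As $t\circ b\circ\mu=\mu\circ\phi$ is a submersion,
$b$ is a bisection after shrinking its domain. It is holonomic because $dF$ takes
values in $K_\cH$, and $\phi=\phi_b$ near the given point.

This shows that the groupoid morphism
\[
\Germ(\LBis(\cH,K_\cH))\ltimes P\to\Germ(\Gamma(P,\Omega)),\qquad
(\mathrm{germ}_{\mu(q)}b,\,q)\mapsto\mathrm{germ}_q\phi_b,
\]
is surjective. It is injective by \eqref{eq:recover}, since $\mu$ is open. It maps
the sheet defined by $b$ onto the sheet defined by $\phi_b$, so it is a
diffeomorphism.
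\end{proof}

\section{Cartan's Second Fundamental Theorem}
\label{sec:second}

\begin{mytheorem}[the second fundamental theorem]\label{thm:second}
Every Lie pseudogroup has an isomorphic prolongation in normal form. In
particular, it is Cartan equivalent to a pseudogroup in normal form.
\end{mytheorem}

After recalling the definition of a Lie pseudogroup, we construct a model and then
the structure equation. Proposition \ref{prop:descent} completes the proof.

\subsection{Lie Pseudogroups}

Let $J^kM\rightrightarrows M$ be the groupoid of $k$-jets of locally defined
diffeomorphisms of $M$, with projection $\pi:J^kM\to J^{k-1}M$ and jet coordinates
$(x^i,y_J)_{|J|\le k}$. The contact form
\[
\vartheta_{j^k_x\phi}:=d\pi-d(j^{k-1}\phi)\circ ds
\]
takes values in $\Ker ds\subset TJ^{k-1}M$. Its components are
$dy_J-y_{J+i}\,dx^i$, for $|J|<k$, so the bisections that it annihilates are those
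of the form $j^k\phi$. A vector $v\in\Ker d\pi$ at the unit $1_x$ determines, and is
determined by, the linear map $\hat v:T_xM\to\Ker ds$,
$\partial_i\mapsto(v_{J+i})_{|J|<k}$. In jet coordinates,
\begin{equation}\label{eq:contact}
i_v\,d\vartheta=-\hat v\circ ds .
\end{equation}
For a pseudogroup $\Gamma$ on $M$, let $J^k\Gamma\subset J^kM$ be the set of
$k$-jets of its elements.

\begin{mydef}\label{def:lie}
A pseudogroup $\Gamma$ is a \textbf{Lie pseudogroup} of order $k>0$ if:
\begin{enumerate}
\item every locally defined diffeomorphism whose $k$-jets lie in $J^k\Gamma$ belongs
to $\Gamma$;
\item $J^k\Gamma$ and $J^{k-1}\Gamma$ are embedded Lie subgroupoids, and
$\pi:J^k\Gamma\to J^{k-1}\Gamma$ is a submersion;
\item the symbol space $\g:=\Ker d\pi|_M\subset TJ^k\Gamma|_M$ has a prolongation
of constant rank, where
\[
\g^{(1)}:=\{\,\xi\in\Hom(TM,\g)\;|\;\widehat{\xi(X)}(Y)=\widehat{\xi(Y)}(X)\,\}.
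\]
\end{enumerate}
\end{mydef}

Fix such a $\Gamma$. Write $\cH:=J^k\Gamma$ and $Q:=J^{k-1}\Gamma$, and let
$A:=\Ker ds|_M\subset TQ|_M$ be the Lie algebroid of $Q$. We identify points of $M$
with units. Since $\pi$ is a submersion, $\vartheta$ maps $T\cH$ onto
$\Ker ds\subset TQ$. Hence $K_\cH:=T\cH\cap\Ker\vartheta$ is a vector subbundle. By
axiom 1, the local bisections tangent to it are exactly the $j^k\phi$ with
$\phi\in\Gamma$.

Fix also a \textbf{complete transversal}, that is, a submanifold $N\subset M$ such
that $s$ restricts to a surjective submersion on $P:=t^{-1}(N)\subset\cH$. The
choice $N=M$ is always possible and suffices for the theorem. Allowing other
choices gives the smaller prolongations that are also considered in \cite{CY}.

\subsection{Ingredient 1: The Jet Groupoid as a Model}

Put $I:=t:P\to N$ and $\mu:=s:P\to M$. The groupoid $\cH$ acts on $\mu$ by
$h\cdot q:=qh^{-1}$. This action satisfies item 1 in the definition of a model, with
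\[
D(p,q)=p^{-1}q .
\]
Let $\cC:=\{\,w\in TQ|_N\;|\;dt(w)\in TN\,\}$ and $\rho:=dt$. Each $\phi\in\Gamma$
defines a local diffeomorphism
$R_\phi(\gamma):=\gamma\cdot(j^{k-1}_{s(\gamma)}\phi)^{-1}$ of $Q$ that preserves
$t$. If $p=j^k_x\phi\in P$, then $R_\phi$ sends $\pi(p)$ to the unit at $t(p)$, and we
set
\[
\Omega_p:=dR_\phi\circ d\pi:T_pP\to\cC_{I(p)} .
\]
This form is anchored and pointwise surjective, and $\Ker\Omega=\Ker d\pi$. At units,
$\Omega=d\pi$.

To see that $\Omega$ is smooth and independent of the representative $\phi$, identify
$\cC$ with $TN\oplus A|_N$ by $w\mapsto(dt(w),\,w-ds(w))$. The map $R_\phi$ carries
the section $j^{k-1}\phi$ to the units. On the $s$-fiber of $\pi(p)$ it is right
translation by $\pi(p)^{-1}$, whose differential we denote by $r_{\pi(p)}$. Therefore
\begin{equation}\label{eq:omega}
\Omega_p=(dt,\;r_{\pi(p)}\circ\vartheta).
\end{equation}

\begin{mylemma}\label{lem:division}
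The pair $(\cH,K_\cH)$ is a model of $(P,\Omega)$, and the orbits of
$\Gamma(P,\Omega)$ are the fibers of $I$.
\end{mylemma}

\begin{proof}
Let $(p_\epsilon,q_\epsilon)$ be a curve in $\cG$, with $p_0$ a jet of
$\phi\in\Gamma$ and $q_0$ a jet of $\psi\in\Gamma$. The curves
\[
p'_\epsilon:=R_\phi(\pi(p_\epsilon)),\qquad q'_\epsilon:=R_\psi(\pi(q_\epsilon))
\]
start at the same unit, have equal targets, and have initial velocities
$\Omega(\dot p)$ and $\Omega(\dot q)$. The diffeomorphism
$(p',q')\mapsto(p',p'^{-1}q')$ maps the diagonal onto the composable pairs whose
second entry is a unit. So the two velocities agree if and only if the curve
\[
p_\epsilon'^{-1}q'_\epsilon
=j^{k-1}_{s(p_\epsilon)}\phi\cdot\pi(p_\epsilon^{-1}q_\epsilon)\cdot
(j^{k-1}_{s(q_\epsilon)}\psi)^{-1}
\]
is tangent to the units at $\epsilon=0$. Undoing the two translations, this says
that $\pi(p_\epsilon^{-1}q_\epsilon)$ is tangent to the section
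$j^{k-1}(\phi^{-1}\psi)$. Since $p_0^{-1}q_0$ is a $k$-jet of $\phi^{-1}\psi$, this is
the equation $\vartheta(dD(\dot p,\dot q))=0$. Hence $K=(dD)^{-1}(K_\cH)$.

If $I(p)=I(q)$, then $p^{-1}q$ lies on a holonomic bisection $b$, by the definition
of $J^k\Gamma$. By \eqref{eq:holonomic}, $\phi_b$ is a symmetry, and it takes $q$ to
$p$.
\end{proof}

\subsection{Ingredient 2: The Structure Equation}

For $v\in\g|_N$ define
\[
T_v(w):=(0,-\hat v(ds(w))),\qquad w\in\cC .
\]

\begin{mylemma}\label{lem:symbol}
If $V$ is a section of $\Ker\Omega$ and $Y$ is a lift of $\beta$, then
$\Omega[V,Y]=-T_V\beta$ along $N$.
\end{mylemma}

\begin{proof}
Near a unit, use jet coordinates to view $\Omega$ as a vector valued form, and $r$
as a matrix valued function on $J^{k-1}M$ that is the identity at units. We have
$\Omega(V)=0$, and $\Omega(Y)=\beta$ is constant along $V$. Thus
$\Omega[V,Y]=-d\Omega(V,Y)$. Since $d\pi(V)=0$, both $\vartheta$ and
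$d(r\circ\pi)$ kill $V$. So \eqref{eq:omega} and \eqref{eq:contact} give, at units,
\[
i_V\,d\Omega=(0,\,i_V\,d\vartheta)=(0,-\hat V\circ ds).
\]
Finally, $ds(Y)=ds(\beta)$ at units, because $\Omega=d\pi$ there.
\end{proof}

In particular $T_v\in\Hom(\cC,E)$. As $N$ is a transversal, $ds:\cC\to TM|_N$ is
surjective, so $v\mapsto T_v$ is injective. Let $\sigma\subset\Hom(\cC,E)$ be its
image, a vector subbundle.

\begin{myprop}\label{prop:structure}
There is a bracket on $\cC$ for which $(\cC,\sigma)$ is an almost Cartan algebroid
and $(P,\Omega)$ is a realization of it.
\end{myprop}

\begin{proof}
Extend $v\mapsto T_v$ to a bundle map $\Pi_0:TP|_N\to\sigma$. For lifts $X,Y$ of
$\alpha,\beta$, define
\[
[\alpha,\beta]:=\big(\Omega[X,Y]+\Pi_0(X)\beta-\Pi_0(Y)\alpha\big)\big|_N .
\]
By Lemma \ref{lem:symbol}, this does not depend on the lifts. Replacing $Y$ by
$(f\circ I)Y$ gives the Leibniz rule, and applying $\rho$ gives
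$\rho[\alpha,\beta]=[\rho\alpha,\rho\beta]$. So $(\cC,\sigma)$ is an almost Cartan
algebroid, and by \eqref{eq:mc} we have $\MC=\Pi_0\wedge\Omega$ along $N$.

Consider the vector bundle map over $P$
\[
\delta:\Hom(TP,I^*\sigma)\to\Hom(\Lambda^2TP,I^*\cC),\qquad
\Pi\mapsto\Pi\wedge\Omega .
\]
At a unit, an element of its kernel is a linear map $\xi:TP\to\g$ with
\[
\widehat{\xi(X)}(ds\,Y)=\widehat{\xi(Y)}(ds\,X).
\]
Since $ds$ is surjective, $ds\,X=0$ forces $\xi(X)=0$. So $\xi$ factors through $ds$,
and the kernel is $\g^{(1)}$. Symmetries preserve $\delta$ and $\MC$, and by Lemma
\ref{lem:division} they move any point of $P$ to a unit. Hence $\MC$ lies in the
image of $\delta$ at every point, and $\delta$ has constant rank by axiom 3.
Consequently $\MC=\Pi\wedge\Omega$ for a smooth $\Pi$.

For $v\in\Ker\Omega$ we have $\Pi(v)\circ\Omega=i_v\MC$. So the restriction of $\Pi$
to $\Ker\Omega$ is invariant under symmetries, and at units it is $v\mapsto T_v$. It
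is therefore an isomorphism onto $\sigma$ at every point, which means that
$(\Omega,\Pi)$ is an isomorphism.
\end{proof}

\subsection{Proof of the Second Fundamental Theorem}

\begin{proof}[Proof of Theorem \ref{thm:second}]
By Proposition \ref{prop:structure} and Lemma \ref{lem:division}, $\Gamma(P,\Omega)$
is in normal form and $(\cH,K_\cH)$ is a model. By Proposition \ref{prop:descent},
$\Gamma(P,\Omega)$ is an isomorphic prolongation of $\LBis(\cH,K_\cH)$. The map
$\phi\mapsto j^k\phi$ identifies $\Gamma$ with the latter, and likewise their germ
groupoids.
\end{proof}

\section{The Systatic Space and Reduction}
\label{sec:reduction}

In this section $(P,\Omega)$ is any realization of an almost Cartan algebroid
$(\cC,\sigma)$. As in \cite{CY}, we assume that $\cS^0$ has constant rank, so that
$\cS$ is a vector bundle.

\subsection{The Systatic Action}

Write $\ad_u:=[u,\cdot\,]$. For $a=(u,S)\in\Gamma(\cS)$, the operator
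\[
\cL_a:=\ad_u-S:\Gamma(\cC)\to\Gamma(\cC)
\]
is a derivation of $\cC$ with symbol $\rho(u)$. Since $\sigma$ kills $u$, equation
\eqref{eq:structure} says:
\begin{equation}\label{eq:lift}
\text{if $Y$ is a lift of $\beta$, then $[X_a,Y]$ is a lift of $\cL_a\beta$.}
\end{equation}

\begin{myprop}\label{prop:algebroid}
The bundle $\cS$ is a Lie algebroid, with anchor $(u,S)\mapsto\rho(u)$ and bracket
\begin{equation}\label{eq:bracket}
[a,a']:=\big([u,u'],\;\ad_{[u,u']}-[\cL_a,\cL_{a'}]\big),\qquad
a=(u,S),\ a'=(u',S').
\end{equation}
The map $a\mapsto X_a$ is an action of $\cS$ on $I:P\to N$, called the
\textbf{systatic action}, and $\cL$ restricts to a representation of $\cS$ on $E$.
\end{myprop}

\begin{proof}
By \eqref{eq:lift}, $Z:=[X_a,X_{a'}]$ is a lift of $w:=[u,u']$. If $Y$ is a lift of
$\beta$, then \eqref{eq:lift} and the Jacobi identity for vector fields show that
$[Z,Y]$ is a lift of $[\cL_a,\cL_{a'}]\beta$. Comparing with \eqref{eq:structure},
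\[
[\cL_a,\cL_{a'}]\beta=[w,\beta]-\Pi(Z)\beta+\Pi(Y)w .
\]
Taking $\beta=0$, so that $\Pi(Y)$ is arbitrary, shows that $w$ lies in $\cS^0$. Then
$\Pi(Z)=\ad_w-[\cL_a,\cL_{a'}]$, which is constant on the fibers of $I$. So
\eqref{eq:bracket} is a section of $\cS$, and $Z=X_{[a,a']}$.

The map $a\mapsto X_a$ is injective and $C^\infty(N)$-linear, and $X_a$ is
$I$-related to $\rho(u)$. Hence $\cS$ inherits the Jacobi and Leibniz identities
from vector fields, and acts on $P$. By \eqref{eq:bracket},
$\cL_{[a,a']}=[\cL_a,\cL_{a'}]$. If $\rho\beta=0$, then $\rho(\cL_a\beta)=0$ and
$\cL_a\beta$ is $C^\infty(N)$-linear in $a$. So $E$ is a representation.
\end{proof}

\begin{myremark}
The second component of \eqref{eq:bracket} expands to
\[
\big(\ad_{[u,u']}-[\ad_u,\ad_{u'}]\big)+[\ad_u,S']-[\ad_{u'},S]-[S,S'].
\]
In the notation of \cite{CY} this is
$\mathrm{J}_{u,u'}+\mathrm{Ad}_u(S')-\mathrm{Ad}_{u'}(S)-[S,S']$. Thus the algebroid,
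the action and the representation are the ones defined there.
\end{myremark}

\subsection{Passing to the Quotient}

Let $\Sigma\rightrightarrows N$ be an $s$-connected Lie groupoid integrating $\cS$,
with an action on $P$ that integrates the systatic action. An arrow $g$ maps
$I^{-1}(s(g))$ diffeomorphically onto $I^{-1}(t(g))$, and a global bisection $b$ acts
by a diffeomorphism of $P$. We denote these maps by $g$ and $b$ as well.

\begin{mylemma}\label{lem:flow}
The representation $E$ of $\cS$ integrates to $\Sigma$. Moreover, every $g\in\Sigma$
lies on a global bisection $b$ such that
\begin{equation}\label{eq:equivariant}
\Omega\circ db=\Lambda\circ\Omega
\end{equation}
for an automorphism $\Lambda$ of the vector bundle $\cC$ which acts on $E_{s(g)}$ as
$g$ does.
\end{mylemma}

\begin{proof}
Let $a\in\Gamma(\cS)$ have compact support. The bisections
$b^\epsilon=\exp(\epsilon a)$ act on $P$ by the flow of $X_a$. Let $\Lambda^\epsilon$
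be the flow of the derivation $\cL_a$. The derivative of
$\Lambda^{-\epsilon}\circ\Omega\circ db^\epsilon$ at $\epsilon=0$, evaluated on a lift
$Y$ of $\beta$, is $\cL_a\beta-\Omega[X_a,Y]$. This vanishes by \eqref{eq:lift}. By
the group law, $(b^\epsilon,\Lambda^\epsilon)$ satisfies \eqref{eq:equivariant} for
all $\epsilon$. The same then holds for finite products of such pairs, and every
arrow $g$ lies on such a product (Appendix \ref{app:flows}).

Now $\Omega$ maps $\Ker dI$ onto $E$. For $Y\in\Ker dI$ over $s(g)$, set
\[
g\cdot\Omega(Y):=\Omega(dg(Y)).
\]
By \eqref{eq:equivariant} the right-hand side equals $\Lambda(\Omega(Y))$, so this is
a well defined linear map $E_{s(g)}\to E_{t(g)}$. The formula shows that it is
compatible with products. It is smooth, because $Y$ can locally be chosen to depend
smoothly on $\Omega(Y)$. Finally, $\exp(\epsilon a)$ acts on $E$ by
$\Lambda^\epsilon$, so this representation integrates $\cL$.
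\end{proof}

Suppose now that $\Sigma$ acts freely and properly. By Appendix \ref{app:gauge} we
have the gauge groupoid and its representation
\[
\cG_\red:=\cG/\Sigma\;\rightrightarrows\;P_\red:=P/\Sigma,\qquad
E_\red:=I^*E/\Sigma ,
\]
together with the quotient maps $\mu:P\to P_\red$ and $D:\cG\to\cG_\red$.

\begin{mydef}
A \textbf{Lie-Pfaffian groupoid} is a Lie groupoid $\cH$ with a pointwise surjective
$1$-form $\omega\in\Omega^1(\cH;t^*F)$, where $F$ is a representation of $\cH$, such
that:
\begin{enumerate}
\item $\omega$ is multiplicative:
$(m^*\omega)_{(h,h')}=\mathrm{pr}_1^*\omega+h\cdot\mathrm{pr}_2^*\omega$, where $m$
is the multiplication;
\item $\Ker\omega\cap\Ker ds$ is an involutive distribution;
\item $\Ker\omega\cap\Ker ds=\Ker\omega\cap\Ker dt$.
\end{enumerate}
Its local bisections $b$ with $b^*\omega=0$ form the set $\LBis(\cH,\omega)$.
\end{mydef}

\begin{mytheorem}[reduction]\label{thm:reduction}
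Let $(P,\Omega)$ be a realization of an almost Cartan algebroid for which $\cS^0$ has
constant rank. Assume that
\begin{enumerate}
\item $\cS$ is the Lie algebroid of an $s$-connected Lie groupoid $\Sigma$;
\item the systatic action integrates to a free and proper action of $\Sigma$ on $P$.
\end{enumerate}
Then $E$ integrates to a representation of $\Sigma$, and $\theta=D^*\theta_\red$ for
a unique form $\theta_\red\in\Omega^1(\cG_\red;t^*E_\red)$. The pair
$(\cG_\red,\theta_\red)$ is a Lie-Pfaffian groupoid, and $\Gamma(P,\Omega)$ is an
isomorphic prolongation of $\LBis(\cG_\red,\theta_\red)$ along $\mu$.
\end{mytheorem}

\begin{proof}
The first claim is Lemma \ref{lem:flow}.

\smallskip\noindent\textit{The reduced form.} For $Z\in T_{(p,q)}\cG$ we must set
\[
\theta_\red(dD(Z)):=[p,\theta(Z)].
\]
Suppose that $Z'\in T_{(gp,gq)}\cG$ has the same image under $dD$. Take $b$ through
$g$ as in Lemma \ref{lem:flow}, acting diagonally on $\cG$. Then $Z'-db(Z)$ lies in
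$\Ker dD$. This kernel consists of the vectors $(X_a,X_a)$, which $\theta$ kills.
Hence
\[
\theta(Z')=\theta(db(Z))=\Lambda(\theta(Z))=g\cdot\theta(Z).
\]
So $\theta_\red$ is well defined. It is smooth because $D$ is a surjective
submersion, and pointwise surjective because $\theta$ is.

\smallskip\noindent\textit{The Lie-Pfaffian axioms.} The map
$(p_1,p_2,p_3)\mapsto([p_1,p_2],[p_2,p_3])$ is a surjective submersion from
$P\times_NP\times_NP$ onto the composable pairs of $\cG_\red$. Indeed, by Appendix
\ref{app:gauge} it is a base change of $\mu$. Pulled back by this map, the
multiplicativity condition reads
\[
\Omega(X_3)-\Omega(X_1)=\big(\Omega(X_2)-\Omega(X_1)\big)
+\big(\Omega(X_3)-\Omega(X_2)\big),
\]
which proves axiom 1.

For fixed $q$, the map $p\mapsto[p,q]$ identifies the $I$-fiber of $q$ with an
$s$-fiber of $\cG_\red$. It identifies $\Ker\Omega$ with
$\Ker\theta_\red\cap\Ker ds$, and $\mu$ with $t$. By \eqref{eq:structure} with
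$\alpha=\beta=0$, $\Ker\Omega$ is involutive, which proves axiom 2. Moreover,
$\Ker\Omega$ consists of the vectors $X_{(0,S)}$, so $d\mu$ kills it. This gives one
inclusion in axiom 3, and exchanging $p$ and $q$ gives the other.

\smallskip\noindent\textit{The prolongation.} By construction
$K=(dD)^{-1}(\Ker\theta_\red)$. So $(\cG_\red,\Ker\theta_\red)$ is a model of
$(P,\Omega)$, and Proposition \ref{prop:descent} applies.
\end{proof}

\begin{myremark}
A representation of an $s$-connected Lie groupoid is determined by its derivative.
Hence the integration of $E$ assumed in \cite[Theorem 3.17]{CY} is the one of Lemma
\ref{lem:flow}, and $(\cG_\red,\theta_\red)$ is the Lie-Pfaffian groupoid of that
theorem.
\end{myremark}

\begin{myremark}
The reduced groupoid is a model of the smallest possible dimension. Every model
has $\Ker dD\subset\Ch(K)$, and by Lemma \ref{lem:char} equality holds for $\cG_\red$.
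\end{myremark}

\subsection{An Example of Reduction}

Consider the following realization, due to Cartan and also treated in \cite{CY}.
Let $P=\{(x,y,u)\;|\;y>0\}$, let $N$ be a point, and let $\Omega=(\omega_1,\omega_2)$,
where
\[
\omega_1=y\,dx,\qquad\omega_2=u\,dx+\frac{dy}{y},\qquad
d\omega_1=\omega_2\wedge\omega_1,\qquad d\omega_2=\frac{du}{y}\wedge\omega_1 .
\]
The systatic action is generated by $y\partial_y$ and $y\partial_u$. It integrates
to the free and proper action $(y,u)\mapsto(\lambda y,u+\tau y)$ of the connected
affine group, and $P_\red$ is the $x$-line. Write points of $\cG$ as
$((\bar x,\bar y,\bar u),(x,y,u))$. The functions
\[
x,\qquad\bar x,\qquad f_1:=y/\bar y,\qquad f_2:=f_1^2\bar u-f_1u
\]
are constant along the characteristics and are coordinates on $\cG_\red$. One finds
\[
\bar\omega_1-\omega_1=\bar y\,(d\bar x-f_1dx),\qquad
\bar\omega_2-\omega_2=\bar u\,(d\bar x-f_1dx)-\frac{1}{f_1}(df_1-f_2dx).
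\]
So $K$ is the preimage of the contact distribution on $2$-jets of increasing
diffeomorphisms of $\mathbb{R}$. These diffeomorphisms form the reduced pseudogroup.

\appendix
\section*{Appendix}
\addtocounter{section}{1}
\addcontentsline{toc}{section}{Appendix}

\subsection{Flows}
\label{app:flows}

The following facts can be found in \cite[Appendix A]{CF} and
\cite[Chapter 3]{Mackenzie}. A derivation $\cL$ of a vector bundle, whose symbol has
a complete flow $\varphi^\epsilon$, generates a one-parameter group of bundle
automorphisms $\Lambda^\epsilon$ covering $\varphi^\epsilon$, with
\[
\cL\beta=\frac{d}{d\epsilon}\Big|_{\epsilon=0}
\Lambda^{-\epsilon}\circ\beta\circ\varphi^\epsilon .
\]
A compactly supported section $a$ of the Lie algebroid of $\Sigma$ generates a
one-parameter group of global bisections $\exp(\epsilon a)$. Left multiplication by
these is the flow of the right-invariant vector field of $a$.

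Such vector fields span the tangent spaces of the $s$-fibers. The orbits of the
group generated by their flows are therefore open in the $s$-fibers. So, if
$\Sigma$ is $s$-connected, every arrow lies on a finite product of bisections
$\exp(a_i)$.

\subsection{The Gauge Groupoid}
\label{app:gauge}

See \cite[Chapter 5]{MM} and the appendix of \cite{AC}. Let
$\Sigma\rightrightarrows N$ act freely and properly on a surjective submersion
$I:P\to N$. Then $B:=P/\Sigma$ and $\cH:=(P\times_NP)/\Sigma$ are manifolds, and the
quotient maps are submersions. The formulas
\[
s[p,q]=[q],\qquad t[p,q]=[p],\qquad[p_1,p_2]\,[p_2,p_3]=[p_1,p_3]
\]
make $\cH\rightrightarrows B$ a Lie groupoid. It acts on $P$ by $[p,q]\cdot q=p$, and
$(h,q)\mapsto(h\cdot q,q)$ is a diffeomorphism $\cH\times_BP\to P\times_NP$. If $E$ is
a representation of $\Sigma$, then $I^*E/\Sigma$ is a vector bundle over $B$ whose
pull-back to $P$ is $I^*E$. It is a representation of $\cH$, with
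$[p,q]\cdot[q,e]=[p,e]$.

\end{document}
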